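\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}

\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Mat}{{\mathsf M}_{\infty}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mloc}{\mathrm{Mot}^{\mathsf{loc}}_{\mathsf{dg}}}
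\newcommand{\Uloc}{\mathcal{U}^{\mathsf{loc}}_{\mathsf{dg}}}
\newcommand{\col}[2]{\tbinom{#1}{#2}}
\newcommand{\row}[2]{(#1\;\;#2)}

\begin{document}

\title[Universal suspension via matrix units]{Universal suspension\\ via matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give an elementary proof of Tabuada's theorem that tensoring with the Karoubi--Villamayor algebra $\Sigma$ models the suspension of non-commutative motives. The proof covers all dg categories over all commutative rings. It consists of one identity between matrix units and the classical Eilenberg swindle, and it needs no flatness, no localization theorem and no $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Non-commutative motives}
Let $k$ be a commutative ring, and let $\Hmo$ be the homotopy category of dg categories over $k$ with respect to derived Morita equivalences (see \S\ref{sub:Morita}). We say that a functor $L:\Hmo\to\cT$ to a triangulated category \emph{satisfies localization} if each exact sequence $0\to\cA\xrightarrow{f}\cB\xrightarrow{g}\cC\to0$ (see \S\ref{sub:exact}) gives rise to a distinguished triangle
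\[
L(\cA)\xrightarrow{\ Lf\ }L(\cB)\xrightarrow{\ Lg\ }L(\cC)\xrightarrow{\ \partial\ }L(\cA)[1]\,.
\]
This is one of the axioms of a \emph{localizing invariant}. Tabuada~\cite{Duke} constructed the universal such invariant, a morphism of derivators whose underlying functor
\[
\Uloc:\Hmo\too\Mloc(e)
\]
takes values in the triangulated category of \emph{non-commutative motives}. By definition $\Uloc$ satisfies localization, and we shall use nothing else about it.

\subsection*{Universal suspension}
Let $\Gamma$ be the algebra of $\bbN\times\bbN$-matrices over $k$ having finitely many distinct entries and a bounded number of non-zero entries per row and per column. Let $\Sigma$ be its quotient by the ideal of finite matrices. These are the cone and the suspension of Karoubi and Villamayor~\cite{KV}. For a dg category $\cA$, put $\Gamma(\cA):=\Gamma\otimes\cA$ and $\Sigma(\cA):=\Sigma\otimes\cA$. Our aim is a short proof of the following result, whose first assertion is the main theorem of~\cite{Tab}.

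\begin{theorem}\label{thm:main}
Let $\cA$ be any dg category over $k$. Then there is a canonical isomorphism
\[
\partial:\Uloc(\Sigma(\cA))\stackrel{\sim}{\too}\Uloc(\cA)[1]\,.
\]
The same is true with $\Uloc$ replaced by any functor which satisfies localization.
\end{theorem}

As in \cite{Tab}, the isomorphism is the connecting morphism of an exact sequence $0\to\cA\to\Gamma(\cA)\to\Sigma(\cA)\to0$ (Section~\ref{sec:exact}) whose middle term has zero motive (Section~\ref{sec:vanishing}). The simplification comes from the following fact. If $\eps$ is the first diagonal matrix unit, then for \emph{every} $\Gamma$-module $M$ the sequence
\begin{equation}\label{eq:key}
0\too M\eps\otimes\eps\Gamma\too M\too M\otimes_\Gamma\Sigma\too0
\end{equation}
is exact (Lemma~\ref{lem:key}). Since it is natural in $M$, it respects any action of $\cA$. It also shows that all the functors involved are exact, so that nothing has to be resolved.

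\subsection*{Earlier work}
In \cite{Tab} the exact sequence is obtained in three steps:
\begin{itemize}
\item[(a)] the case $\cA=k$, from a localization result of Keller~\cite[Example~3.3(b)]{Keller} and a Morita equivalence for the category of idempotent finite matrices;
\item[(b)] the passage to arbitrary $\cA$, from Drinfeld's theorem that derived tensor products preserve exact sequences~\cite[Proposition~1.6.3]{Drinfeld};
\item[(c)] the passage to ordinary tensor products, from the $k$-flatness of $\Gamma$ and $\Sigma$, which is proved using a calculus of fractions and a base change result of Corti\~nas and Thom~\cite[Lemma~4.7.1]{CorTh}.
\end{itemize}
The vanishing is then deduced from the monoidal structure on motives, a set of generators for additive motives, the description of their morphisms by $K$-theory, and Waldhausen's additivity theorem.

Two parts of that proof can be shortened by known results. The vanishing is an instance of the Eilenberg swindle, which for infinite matrix rings goes back to \cite{KV,Wagoner}; see \cite[Proposition~2.3.1]{Cortinas} for a version about general additive matrix-stable functors. Step (a) can be quoted from the theory of Karoubi filtrations \cite{Schlichting}, \cite[\S2.3]{BC}, or from the theory of stratifying ideals of Cline, Parshall and Scott~\cite{CPS}. The resulting argument is the shortest that we can assemble from the literature, and it still rests on a localization theorem, on (b) and on (c). We keep the swindle, prove it in full, and replace all of (a), (b) and (c) by \eqref{eq:key}. Recent work also deloops motives by means of Calkin categories; see for instance \cite[Lemma~4.6]{RSW}. That is a different model, defined from the outset as a categorical quotient, so the question of identifying the quotient with $\Sigma(\cA)$ does not arise there.

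Our ingredients are classical. The four functors of Section~\ref{sec:exact} belong to the usual recollement attached to an idempotent, and for $M=\Gamma$ the first map of \eqref{eq:key} is the one which appears in the definition of a stratifying ideal. The bimodule $W$ of Section~\ref{sec:matrices} is, up to transposition and relabelling, the one used in \cite{Tab}, where the underlying endomorphism of $\Gamma$ is credited to Schlichting. Our contribution is to use \eqref{eq:key} on all modules at once, which removes the need for any general theory.

\subsection*{Applications}
Theorem~\ref{thm:main} recovers the formulas $L(\Sigma(\cA))\simeq L(\cA)[1]$ of \cite{Tab} for non-connective $K$-theory and for $HH$, $HC$, $THH$ and $TC$. Filtered colimits play no role, so $HC^-$ and $HP$ are covered on the same footing. The proof also applies to Wagoner's larger algebra of row- and column-finite matrices, for which the flatness in step (c) can fail; see Remark~\ref{rem:Wagoner}.

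\begin{convention}
We set $\bbN=\{1,2,\ldots\}$. Algebras are unital $k$-algebras, modules are right modules, and $k$ acts centrally on bimodules. The symbol $\otimes$ denotes the ordinary, underived, tensor product over $k$.
\end{convention}

\section{Background on dg categories}\label{sec:background}
This section only fixes standard language, for which we refer to \cite{ICM}.

\subsection{Modules}\label{sub:modules}
We write $\cC(\cA)$ for the category of dg modules over a dg category $\cA$, and $\cD(\cA)$ for its localization at the objectwise quasi-isomorphisms. Given an algebra $R$, the dg category $R(\cA)$ has the objects of $\cA$ and the morphism complexes $R\otimes\cA(x,y)$. Thus an $R(\cA)$-module is an $\cA$-module together with a $k$-linear right action of $R$ by morphisms of $\cC(\cA)$. In particular, a $k$-linear functor from $R$-modules to $S$-modules induces a functor $\cC(R(\cA))\to\cC(S(\cA))$, computed at each object and in each degree. Natural transformations extend in the same way.

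\subsection{Morphisms in $\Hmo$}\label{sub:Morita}
The category $\Hmo$ is obtained from the category of small dg categories by inverting the \emph{derived Morita equivalences}, that is, the dg functors inducing equivalences of derived categories. Its morphisms are given by bimodules \cite[\S4.6]{ICM}. We need only the simplest case.

Call an $R$-$S$-bimodule $P$ \emph{right finite} if it is finitely generated and projective over $S$. Then $x\mapsto\cA(-,x)\otimes P$ is a dg functor from $R(\cA)$ to the dg category $\proj(S(\cA))$ of direct summands of finite sums of representable $S(\cA)$-modules. The Yoneda embedding $S(\cA)\to\proj(S(\cA))$ is a derived Morita equivalence, because modules extend uniquely to sums and summands. We obtain a morphism
\[
[P]:R(\cA)\too S(\cA)
\]
in $\Hmo$, which acts on derived categories by the left derived functor of $-\otimes_RP$. Isomorphic dg functors agree in $\Hmo$, so $[P]$ depends only on the isomorphism class of $P$. We have $[R]=\id$. For a right finite $S$-$T$-bimodule $Q$ we have $[Q]\circ[P]=[P\otimes_SQ]$, since $-\otimes_SQ$ extends the dg functor attached to $Q$ along the Yoneda embedding.

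\subsection{Exact sequences}\label{sub:exact}
A sequence $0\to\cA\to\cB\to\cC\to0$ in $\Hmo$ is \emph{exact} if the induced functor $\cD(\cA)\to\cD(\cB)$ is fully faithful, its composite with $\cD(\cB)\to\cD(\cC)$ is zero, and the resulting functor $\cD(\cB)/\cD(\cA)\to\cD(\cC)$ on the Verdier quotient is an equivalence up to direct summands. In our examples this last functor will be an equivalence.

\section{Infinite matrices}\label{sec:matrices}
Here we prove the two facts about $\Gamma$ on which the theorem rests.

\begin{definition}\label{def:cone}
A matrix over $k$, with arbitrary sets of rows and columns, is \emph{admissible} if it has finitely many distinct entries and there is a uniform bound on the number of non-zero entries in its rows and columns. Linear combinations and products of admissible matrices are admissible. We let $\Gamma$ be the algebra of admissible $\bbN\times\bbN$-matrices, $\Mat\subset\Gamma$ the two-sided ideal of matrices with finitely many non-zero entries, and $\Sigma:=\Gamma/\Mat$.
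\end{definition}

\begin{notation}
Let $E_{mn}\in\Mat$ be the matrix units, and put $\eps:=E_{11}$. The right ideal $\eps\Gamma$ is a direct summand of $\Gamma$. As a $k$-module it is free on the $E_{1n}$, $n\in\bbN$, and $\eps\Gamma\eps=k\eps$. Since $E_{mn}=E_{m1}\,\eps\,E_{1n}$, we have $\Mat=\Gamma\eps\Gamma$.
\end{notation}

\begin{lemma}\label{lem:key}
For every $\Gamma$-module $M$, the multiplication map $\mu:M\eps\otimes\eps\Gamma\to M$ is injective and has cokernel $M\otimes_\Gamma\Sigma$.
\end{lemma}

\begin{proof}
An element of the source is a finite sum $z=\sum_n m_n\otimes E_{1n}$ with $m_n\in M\eps$. We have $\mu(z)E_{n1}=m_n$ for all $n$, so $\mu$ is injective. Its image is $M\eps\Gamma=M\Gamma\eps\Gamma=M\Mat$.
\end{proof}

\begin{lemma}\label{lem:W}
There is a right finite $\Gamma$-$\Gamma$-bimodule $W$ such that $W\simeq\Gamma\oplus W$ as bimodules.
\end{lemma}

\begin{proof}
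Let $W$ consist of the admissible $(\bbN\times\bbN)\times\bbN$-matrices. We view such a matrix as a vertical stack $(B_1,B_2,\ldots)$ of $\bbN\times\bbN$-blocks, and for $A,A'\in\Gamma$ we set
\[
A\cdot(B_1,B_2,\ldots)\cdot A':=(AB_1A',\,AB_2A',\,\ldots)\,.
\]
This lies in $W$ because the block matrix $\mathrm{diag}(A,A,\ldots)$ is admissible. Relabelling the rows by a bijection $\bbN\times\bbN\simeq\bbN$ identifies $W$ with $\Gamma$ as a right module. A stack is admissible if and only if its first block and the remaining stack both are. Hence $(B_1,B_2,\ldots)\mapsto(B_1,(B_2,B_3,\ldots))$ is a bimodule isomorphism $W\to\Gamma\oplus W$.
\end{proof}

\section{The exact sequence}\label{sec:exact}

\begin{proposition}\label{prop:exact}
For any dg category $\cA$, the following sequence in $\Hmo$ is exact:
\[
0\too\cA\xrightarrow{\ [\eps\Gamma]\ }\Gamma(\cA)\xrightarrow{\ [\Sigma]\ }\Sigma(\cA)\too0\,.
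\]
\end{proposition}

\begin{proof}
Consider the four functors
\begin{align*}
i&:\cC(\cA)\to\cC(\Gamma(\cA)), & iN&=N\otimes\eps\Gamma,\\
r&:\cC(\Gamma(\cA))\to\cC(\cA), & rM&=M\eps,\\
p&:\cC(\Gamma(\cA))\to\cC(\Sigma(\cA)), & pM&=M\otimes_\Gamma\Sigma,\\
j&:\cC(\Sigma(\cA))\to\cC(\Gamma(\cA)), & j&=\text{restriction of scalars}.
\end{align*}
Lemma~\ref{lem:key}, applied at each object and in each degree, gives a natural short exact sequence of $\Gamma(\cA)$-modules
\begin{equation}\label{eq:ses}
0\too irM\too M\too jpM\too0\,.
\end{equation}
On underlying complexes, $i$ forms a direct sum of copies, $r$ takes a natural direct summand, and $j$ does nothing. These three functors therefore preserve quasi-isomorphisms, and so does $p$, by \eqref{eq:ses} and the five lemma. Hence all four functors, and the natural transformations between their composites, pass unchanged to derived categories. There $i$ and $p$ are the functors induced by $[\eps\Gamma]$ and $[\Sigma]$. We check the three conditions of \S\ref{sub:exact}.

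Since $M\eps=\Hom_\Gamma(\eps\Gamma,M)$, the functor $i$ is left adjoint to $r$. The unit $N\to N\otimes\eps\Gamma\eps$ is invertible. As unit and counit pass to derived categories, $i:\cD(\cA)\to\cD(\Gamma(\cA))$ is fully faithful.

Next, $pi=0$ because $\eps\Gamma\otimes_\Gamma\Sigma=\eps\Sigma=0$.

Finally, $pj\simeq\id$ because $\Sigma$ is a quotient of $\Gamma$. By \eqref{eq:ses}, the natural map $M\to jpM$ has cone $irM[1]$ in $\cD(\Gamma(\cA))$, so it is invertible in $\cD(\Gamma(\cA))/\cD(\cA)$. Thus $p$ and $j$ induce mutually inverse equivalences between this quotient and $\cD(\Sigma(\cA))$.
\end{proof}

\section{Vanishing of $\Gamma(\cA)$}\label{sec:vanishing}

\begin{proposition}\label{prop:vanishing}
If $L:\Hmo\to\cT$ satisfies localization, then $L(\Gamma(\cA))=0$ for any dg category $\cA$.
\end{proposition}

\begin{proof}
Put $R:=\Gamma\times\Gamma$. If $X$ and $Y$ are right finite $\Gamma$-$\Gamma$-bimodules, then $R$ acts componentwise on either side of $X\oplus Y$. Regarding this sum as a $\Gamma$-$R$-bimodule, respectively as an $R$-$\Gamma$-bimodule, we get morphisms
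\[
\col{X}{Y}:\Gamma(\cA)\too R(\cA)\qquad\text{and}\qquad\row{X}{Y}:R(\cA)\too\Gamma(\cA)\,.
\]
By \S\ref{sub:Morita} they compose by the rule
$\row{X'}{Y'}\circ\col{X}{Y}=[(X\otimes_\Gamma X')\oplus(Y\otimes_\Gamma Y')]$.

An $R(\cA)$-module is a pair of $\Gamma(\cA)$-modules. Therefore the sequence
\[
0\too\Gamma(\cA)\xrightarrow{\ \col{\Gamma}{0}\ }R(\cA)\xrightarrow{\ \row{0}{\Gamma}\ }\Gamma(\cA)\too0
\]
is exact: on derived categories it is the inclusion of the first factor of a product, followed by the projection onto the second. Apply $L$ to obtain a distinguished triangle. Its first two maps have composite $L[0]$, so $L[0]=0$.

Both $\col{\Gamma}{\Gamma}$ and $\col{0}{\Gamma}$ are sections of $\row{0}{\Gamma}$. The difference of their images under $L$ is thus killed by the second map of the triangle, and so factors through the first:
\[
L\col{\Gamma}{\Gamma}-L\col{0}{\Gamma}=L\col{\Gamma}{0}\circ u
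\]
for some endomorphism $u$ of $L(\Gamma(\cA))$. Composing on the left with $L\row{\Gamma}{X}$ gives
\[
L[\Gamma\oplus X]-L[X]=u
\]
for every right finite $X$. For $X=0$ this says $u=\id$. For the bimodule $X=W$ of Lemma~\ref{lem:W} it says $u=0$. Hence $L(\Gamma(\cA))=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $L$ be $\Uloc$, or any other functor satisfying localization. Proposition~\ref{prop:exact} yields a distinguished triangle
\[
L(\cA)\too L(\Gamma(\cA))\too L(\Sigma(\cA))\xrightarrow{\ \partial\ }L(\cA)[1]\,.
\]
Its second term is zero by Proposition~\ref{prop:vanishing}, so $\partial$ is an isomorphism. It is canonical, being the connecting morphism of an exact sequence whose definition involves no choices.\qed

\begin{remark}
The exact sequence of \cite{Tab} is induced by the bimodules $E_{11}\Mat=\eps\Gamma$ and $\Sigma$. It is therefore the sequence of Proposition~\ref{prop:exact}, and $\partial$ is the isomorphism constructed there.
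\end{remark}

\begin{remark}\label{rem:Wagoner}
Sections~\ref{sec:matrices}--\ref{sec:proof} remain valid word for word if ``admissible'' is taken to mean that each row and each column has finitely many non-zero entries. The algebra $\Gamma$ then becomes Wagoner's cone $\Gamma^\ell$ \cite{Wagoner}, so Theorem~\ref{thm:main} also holds for $\Gamma^\ell/\Mat$.

This cone need not be flat over $k$. Let $F$ be a field, let $k=F[x_1,x_2,\ldots]/(x_1,x_2,\ldots)^2$, and let $\mathfrak m$ be the maximal ideal of $k$. Since $\mathfrak m$ is the annihilator of $x_1$, the kernel of $x_1$ on a flat $k$-module $V$ is $\mathfrak mV$. The matrix $\mathrm{diag}(x_1,x_2,\ldots)\in\Gamma^\ell$ is killed by $x_1$. It does not lie in $\mathfrak m\Gamma^\ell$, because the entries of a matrix in $\mathfrak m\Gamma^\ell$ involve only finitely many of the variables.
\end{remark}

\end{document}
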